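# The quasi-polynomial lower bound for separating automata, by counting words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński, Daviaud, Fijalkow, Jurdziński, Lazić and Parys proved that nondeterministic safety automata that are strong separators for parity games need quasi-polynomially many states. The known proofs extract a universal tree from the automaton and then bound the size of universal trees. We give a one-page proof that needs neither step. We define one word for each tuple of positive integers. A separator must read every such word whose tuple has product at most $n$, and a double count shows that it cannot read more of these words than it has states.

## 1. The theorem

Write $\mathbb N=\{1,2,\dots\}$ and $\lg=\log_2$. We use the definitions of [7].

A *graph* is a finite nonempty directed graph whose edges carry *priorities* in $\mathbb N$. Loops and parallel edges are allowed, and $|G|$ is the number of vertices of $G$. A graph *reads* a word if the word is the sequence of priorities along some walk, starting at any vertex. A graph is *even* if the largest priority on every cycle is even. It does not matter whether cycles are required to be simple, since every closed walk decomposes into simple cycles.

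A *safety automaton* is a nondeterministic finite automaton with an initial state and a set of rejecting states. It accepts an infinite word if some run on the word from the initial state avoids the rejecting states. For even $d$, a safety automaton over the alphabet $\{1,\dots,d\}$ is a *strong $(n,d)$-separator* if

* it accepts every infinite word read by an even graph with at most $n$ vertices and priorities at most $d$, and
* it rejects every word in which the largest letter occurring infinitely often is odd.

**Theorem 1.** *Let $n,h\ge 1$, $d=2h$ and $k=\lfloor\lg n\rfloor$. The number of non-rejecting states of every strong $(n,d)$-separator is at least*

$$
D_h(n):=\#\{(a_1,\dots,a_h)\in\mathbb N^h:\ a_1\cdots a_h\le n\}\ \ge\ \binom{k+h}{k}.
$$

*If $d\le n$, this is at least $n^{\lg(d/\lg n)-2}$.*

This contains the main theorem of [7, Section 5], which gives the bounds $\binom{k+h-1}{k}$ and $n^{\lg(d/\lg n)-2}$. The second of these is derived there under the same assumption $d\le n$.

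## 2. Previous proofs and what is new

Bojańczyk and Czerwiński [2] introduced separating automata to explain the quasi-polynomial algorithm of Calude et al. [3] for parity games. Strong separators with $n^{\lg d+O(1)}$ states exist [2, 3, 7, 10], so the lower bound is nearly tight. Recent preprints report polynomial-time algorithms for parity games by other methods (see [6] and its references). They do not affect this statement about automata.

I know of two earlier proofs of the lower bound.

* **The original proof** [7] builds nested linear quasi-orders on the states and interprets them as an ordered tree. A pumping argument shows that this tree is universal.
* **The proof of Colcombet and Fijalkow** [4], developed further in [5], is the simplest I know. It saturates the automaton to an edge-maximal even graph and proves that such graphs encode ordered trees. It then constructs a homomorphism from every small even graph into the saturation, and translates homomorphisms into tree embeddings.

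Both then need Fijalkow's lower bound for universal trees ([9] and [7, Section 2.4]). That bound is proved by a separate induction, which prunes universal trees to smaller universal trees, followed by an estimate of the resulting recurrence.

**What is new** is the proof, and specifically Lemma 3, which bounds the number of test words read by an *arbitrary* even graph of bounded size. This bound can be summed over strongly connected components, and no component has to be universal in any sense. One short induction therefore replaces the structure theorem, the universality argument and the tree lower bound together. The proof uses no trees, quasi-orders, saturation, homomorphisms or cited results, and there is no recurrence to solve.

The quantity $D_h(n)$ is not new. It satisfies $D_1(n)=n$ and $D_h(n)=\sum_{b=1}^nD_{h-1}(\lfloor n/b\rfloor)$, so it equals the function $g(n,h)$ of [7, 9]. Our binomial coefficient is only a slightly better estimate of it.

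**Borrowed ideas.** The nested repetitions in the test words are adapted from [7]. Indexing by tuples is implicit in Fijalkow's argument, which attaches equally many children to every leaf. Deleting the top priority and passing to components is a standard technique. The form of Lemma 3 was suggested by order shattering [1] and the lex game [8], where a finite set supports exactly as many patterns as it has elements.

## 3. The proof

Fix $N\in\mathbb N$. For every $h\ge0$ and every tuple in $\mathbb N^h$ we define a *test word* whose letters are at most $2h$. The empty tuple gets the empty word. For $h\ge1$, $a\in\mathbb N^{h-1}$ and $b\in\mathbb N$, let

$$
w_{(a,b)}\;=\;\underbrace{w_a^N\,\langle 2h-1\rangle\,w_a^N\,\langle 2h-1\rangle\cdots\langle 2h-1\rangle\,w_a^N}_{b\text{ blocks }w_a^N}\;\langle 2h\rangle .
$$

Here $\langle p\rangle$ is the letter $p$, and $w_a^N$ is $w_a$ repeated $N$ times. For example, $w_{(3)}=112$ and $w_{(3,2)}=(112)^N\,3\,(112)^N\,4$.

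**Lemma 2.** *For every $a\in\mathbb N^h$, some even graph with $a_1\cdots a_h$ vertices and priorities at most $2h$ reads $w_a$ along a closed walk.*

*Proof.* For $h=0$ take one vertex and no edges. For $(a,b)\in\mathbb N^{h-1}\times\mathbb N$, take $b$ disjoint copies of the graph for $a$, and let $v_i$ be the start of the closed walk in the $i$th copy. Add edges $v_1\to v_2\to\dots\to v_b$ of priority $2h-1$ and an edge $v_b\to v_1$ of priority $2h$.

Going $N$ times round the closed walk of each copy in turn, and then back to $v_1$, reads $w_{(a,b)}$. Every cycle either uses the edge of priority $2h$ or lies within one copy, so the graph is even. ∎

For a graph $G$, let $R_h(G)=\{a\in\mathbb N^h: G\text{ reads }w_a\}$.

**Lemma 3.** *If $G$ is even and $|G|\le N$, then $|R_h(G)|\le|G|$ for every $h\ge0$.*

*Proof.* We use induction on $h$. For $h=0$ there is only one tuple. Let $h\ge1$. Delete all edges of priority at least $2h$, and let $C_1,\dots,C_m$ be the strongly connected components of what remains, including those with one vertex. They are even graphs whose vertex sets partition that of $G$. None contains an edge of priority $2h-1$, since such an edge would lie on a cycle with largest priority $2h-1$.

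Suppose $(a,b)\in R_h(G)$, and take a walk reading $w_{(a,b)}$ without its last letter. The walk uses no deleted edge, so it never returns to a component it has left. In particular, it changes component at most $m-1<N$ times. Hence in each of the $b$ blocks $w_a^N$, some copy of $w_a$ is read inside a single component. These $b$ components are distinct, because the walk changes component at every letter $2h-1$. Therefore

$$
b\ \le\ c(a):=\#\{j:\ a\in R_{h-1}(C_j)\}.
$$

So each $a$ has at most $c(a)$ extensions $(a,b)$ in $R_h(G)$. By double counting and the induction hypothesis,

$$
|R_h(G)|\ \le\ \sum_{a\in\mathbb N^{h-1}}c(a)\ =\ \sum_{j=1}^m|R_{h-1}(C_j)|\ \le\ \sum_{j=1}^m|C_j|\ =\ |G|. \tag{1}
$$

∎

*Proof of Theorem 1.* Let $G$ consist of the states reachable from the initial state by runs that avoid rejecting states, with the transitions between them as edges. It is nonempty because the word $222\cdots$ is accepted. It is even, since otherwise a run could reach a cycle with odd largest priority and repeat it forever, accepting a word that must be rejected.

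Take $N=|G|$. If $a\in\mathbb N^h$ and $a_1\cdots a_h\le n$, then by Lemma 2 the separator accepts $w_aw_aw_a\cdots$, so $G$ reads $w_a$. Lemma 3 now gives

$$
D_h(n)\le|R_h(G)|\le|G|.
$$

Among the tuples counted by $D_h(n)$ are all $(2^{e_1},\dots,2^{e_h})$ with integers $e_i\ge0$ and $e_1+\dots+e_h\le k$. There are $\binom{k+h}{k}$ of these.

Finally, suppose $d\le n$, so that $k\ge1$, and put $x=h/\lg n$. Since $0<x\le n$ and $0\le\lg n-k<1$, we have $x^{\lg n-k}\le n$. Thus

$$
\binom{k+h}{k}\ \ge\ \Big(\frac hk\Big)^{k}\ \ge\ x^k\ \ge\ \frac{x^{\lg n}}{n}\ =\ n^{\lg x-1}\ =\ n^{\lg(d/\lg n)-2}.\qquad∎
$$

## 4. Supplement: the statements about trees

The proof of Theorem 1 is complete. The two intermediate results of [7] about universal trees are of independent interest, and the same argument recovers both.

A *$0$-tree* is a single leaf. For $h\ge1$, an *$h$-tree* is a nonempty finite sequence of $(h-1)$-trees, the subtrees of its root. Write $|t|$ for the number of leaves of $t$. A leaf *embeds* in a leaf, and $(t_1,\dots,t_b)$ embeds in $(T_1,\dots,T_m)$ if there are $j_1<\dots<j_b$ such that each $t_i$ embeds in $T_{j_i}$. An $h$-tree is *$(n,h)$-universal* if every $h$-tree with at most $n$ leaves embeds in it.

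The definition in [7] allows leaves at different depths, which makes no difference here. A tree to be embedded can have its leaves extended by paths to depth $h$. A universal tree can be cut down to its nodes of depth $h$ and their ancestors without increasing its number of leaves.

**Proposition 4** ([7, 9]). *Let $n,h\ge1$.*

1. *Every $(n,h)$-universal tree has at least $D_h(n)$ leaves.*
2. *For every strong $(n,2h)$-separator, the leaves of some $(n,h)$-universal tree can be mapped injectively into its states.*

*Proof of 1.* Let $t_{()}$ be a leaf and let $t_{(a,b)}=(t_a,\dots,t_a)$, with $b$ entries. Then $|t_a|=a_1\cdots a_h$ for $a\in\mathbb N^h$. If $t_{(a,b)}$ embeds in $(T_1,\dots,T_m)$, then $b\le\#\{j: t_a\text{ embeds in }T_j\}$. The computation (1) therefore shows, by induction on $h$, that an $h$-tree $T$ admits embeddings of $t_a$ for at most $|T|$ tuples $a\in\mathbb N^h$. A universal tree admits them for at least $D_h(n)$ tuples.

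*Proof of 2.* Take $G$ and $N=|G|$ as in the proof of Theorem 1. Give a leaf the empty word, and give an $h$-tree $t=(t_1,\dots,t_b)$ the word

$$
w_t=w_{t_1}^N\,\langle 2h-1\rangle\,w_{t_2}^N\,\langle 2h-1\rangle\cdots\langle 2h-1\rangle\,w_{t_b}^N\,\langle 2h\rangle .
$$

In the proof of Lemma 2, use the graphs for $t_1,\dots,t_b$ in place of $b$ copies of one graph. This gives an even graph with $|t|$ vertices and priorities at most $2h$ that reads $w_t$ along a closed walk. Hence $G$ reads $w_t$ for every $h$-tree $t$ with $|t|\le n$.

For an even graph $H$ with $|H|\le N$, let $T_0(H)$ be a leaf and let

$$
T_h(H)=\big(T_{h-1}(C_1),\dots,T_{h-1}(C_m)\big),
$$

where $C_1,\dots,C_m$ are the components obtained from $H$ as in Lemma 3, listed in topological order. By induction, $|T_h(H)|\le|H|$.

If $H$ reads $w_t$, the walk argument of Lemma 3 gives $j_1<\dots<j_b$ such that $C_{j_i}$ reads $w_{t_i}$. By induction, $t$ embeds in $T_h(H)$. So $T_h(G)$ is $(n,h)$-universal and has at most $|G|$ leaves. ∎
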